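\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\cm}{{\cal M}}
\newcommand{\ce}{{\cal E}}
\newcommand{\ecl}{{\cal E}_{\rm cl}}
\newcommand{\pn}{\varphi}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\supp}{{\sf s}}
\begin{document}
\title{The Powers--St\o rmer--Ogata inequality\\
beyond operator monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Ogata's inequality, and its recent harmonic mean refinement,
on every von Neumann algebra. We also show that the minimal error of a
quantum test is at most $7/5$ times the classical Nussbaum--Szko\l a error;
the known factor was $2$. The best factor is at least $4/3$, and it equals
$4/3$ for pairs of functionals whose noncommutative minimum is positive.
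\end{abstract}

\section{Introduction}
For positive matrices $A,B$ and $0\le s\le1$, Audenaert et al.\ \cite{fc}
proved
\begin{align}\label{fci}
\tfrac12\Tr(A+B-|A-B|)\le \Tr A^sB^{1-s}.
\end{align}
The left hand side is the minimal error in testing $A$ against $B$.
Starting from a proof of (\ref{fci}) by N.~Ozawa (see \cite{jops}),
Ogata \cite{og} obtained its analogue for an arbitrary von Neumann algebra.

To state this and the later results, we take a von Neumann algebra $\cm$
in standard form \cite{tak} and $\eta,\pn\in\cm_{*+}$.
Let $\xi_\pn$ be the vector representing $\pn$ in the natural cone,
$\supp(\pn)$ the support of $\pn$, and $\mu$ the spectral measure of the
relative modular operator $\Delta_{\eta\pn}$ in the vector $\xi_\pn$.
We put
\begin{align*}
\ce(\eta,\pn)&:=\eta(1)-(\eta-\pn)_+(1)
=\tfrac12\left(\eta(1)+\pn(1)-\|\eta-\pn\|\right),\\
S_f(\eta,\pn)&:=\int_{[0,\infty)} f(t)\,d\mu(t),\qquad
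\ecl(\eta,\pn):=\int_{[0,\infty)}\min(1,t)\,d\mu(t).
\end{align*}
If the densities are matrices with spectral decompositions
$\sum a_iE_i$ and $\sum b_jF_j$, then
$\ecl=\sum_{i,j}\min(a_i,b_j)\Tr E_iF_j$. This is the classical error for
the distributions of Nussbaum and Szko\l a, who proved
$\frac12\ecl\le\ce$ \cite{ns}.

Ogata's inequality is $\ce\le S_f$ with $f(t)=t^s$.
For trace class operators, Cheng and Liu \cite{cl} replaced $t^s$ by the
harmonic mean
\[
h_s(t):=\frac{t}{s+(1-s)t}\le t^s,
\]
and deduced $\ce\le2\,\ecl$. Fr\"ob \cite{fr} proved $\ce\le S_{h_s}$ on
all von Neumann algebras. As the $h_s$, $0\le s\le1$, generate the positive
operator monotone functions, he obtained the corresponding inequality for
all such functions. To our knowledge these are the best bounds of this kind
so far.

We show that none of the functions $h_s$, $0<s<1$, is optimal, and that the
factor $2$ is not optimal either. For $0<s<1$ and $r:=\min(s,1-s)$, define
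\begin{align}\label{fs}
f_s(t):=\frac{2rt}{1+t}+\frac{(1-r)^2\,t(1+t)}{(1+t)(s+(1-s)t)-2rt}.
\end{align}
Our main result is as follows.

\begin{prop}\label{main}
Let $\eta,\pn$ be positive normal linear functionals on a von Neumann
algebra $\cm$.
\begin{enumerate}
\item[\rm(i)] For every $0<s<1$,
\[
\ce(\eta,\pn)\le S_{f_s}(\eta,\pn),
\]
and $f_s(t)<h_s(t)$ for all $t>0$ with $t\ne1$.
\item[\rm(ii)] We have
\[
\ce(\eta,\pn)\le\tfrac75\,\ecl(\eta,\pn).
\]
\item[\rm(iii)] If $\psi\in\cm_{*+}$ satisfies $\psi\le\eta$ and
$\psi\le\pn$, then
\[
\psi(1)\le\int\frac{t(4-t+4t^2)}{3(1+t^3)}\,d\mu(t)
\le\tfrac43\,\ecl(\eta,\pn).
\]
In particular, $\ce\le\frac43\ecl$ whenever $\eta-(\eta-\pn)_+$ is positive.
\end{enumerate}
\end{prop}

Thus (i) is strictly stronger than the bounds of \cite{og,cl,fr}, for every
$0<s<1$, unless $\mu$ is concentrated on $\{0,1\}$.
The case $s=\frac12$ sharpens the Powers--St\o rmer inequality \cite{ps},
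which has $(\sqrt t-1)^2$ as the integrand below.

\begin{cor}\label{psc}
For $\eta,\pn\in\cm_{*+}$,
\[
\|\eta-\pn\|\ge\eta(1-\supp(\pn))
+\int\frac{(t-1)^2(1+t+t^2)}{(1+t)(1+t^2)}\,d\mu(t).
\]
\end{cor}

The next result limits any further improvement.

\begin{prop}\label{opt}
\begin{enumerate}
\item[\rm(i)] The constants in Proposition \ref{main} {\rm(ii)} and
{\rm(iii)} cannot be replaced by a number less than $4/3$, even for
$\cm=M_2({\mathbb C})$ and $\pn\le\eta$.
\item[\rm(ii)] Suppose that $\ce\le S_f$ holds for all pairs on
$M_2({\mathbb C})$, and that $f(1)=1$, $f'(1)=s$. Then
$\liminf_{t\to\infty}f(t)\ge1+s$. For $0<s\le\frac12$ the function $f_s$
satisfies these hypotheses and has limit $1+s$.
\end{enumerate}
\end{prop}

So (iii) of Proposition \ref{main} is sharp, and the best constant in (ii)
lies in $[\frac43,\frac75]$. We conjecture that it is $\frac43$, but we
have not been able to prove this for general pairs. See Remarks \ref{gap}
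and \ref{pure}.

The use of the majorant $\pn+(\eta-\pn)_+$ goes back to Ozawa.
The operator $W$ below, together with Lemma \ref{ident} for this majorant,
is the tracial form of a computation in \cite{fr}. Taken alone it gives
the harmonic mean bound. The new ingredients are Lemma \ref{key}, which
enters all three parts, and Lemma \ref{ric}, which is needed only to pass
from $\sqrt2$ to $7/5$.

\section{Proof of Proposition \ref{main}}
By Lemma \ref{red} in the Appendix, we may assume that $\cm$ has a faithful
normal finite trace $\tau$, that $\eta=\tau(A\,\cdot)$ and
$\pn=\tau(B\,\cdot)$ with $A,B\in\cm$ positive and invertible, and that
$\psi=\tau(M\,\cdot)$ with $M\in\cm$.

On $L^2(\cm,\tau)$, with inner product $(X,Y)=\tau(Y^*X)$, let $a$ be left
multiplication by $A$ and $b$ right multiplication by $B$. These operators
are bounded, positive, invertible, and commute. Since
$\Delta_{\eta\pn}=ab^{-1}$ and $\xi_\pn=B^{1/2}$,
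\begin{align}\label{sf}
S_f(\eta,\pn)=\left(b\,f(a/b)1,1\right).
\end{align}
Let $C$ be any element of $\cm$ with $C\ge A$ and $C\ge B$, and set
\[
P:=C-B,\qquad N:=C-A,\qquad W:=AC^{-1}B.
\]
Then
\begin{align}\label{diff}
A-W=AC^{-1}P,\qquad B-W=NC^{-1}B.
\end{align}
We shall use the numbers $m:=\tau(A+B-C)$, $\zeta:=\re\tau(NC^{-1}P)$ and
\begin{align*}
\alpha_1&:=\tau(P-PC^{-1}P),&\gamma_1&:=\tau(PC^{-1}NC^{-1}P),\\
\alpha_2&:=\tau(N-NC^{-1}N),&\gamma_2&:=\tau(NC^{-1}PC^{-1}N).
\end{align*}
The last four are nonnegative because $0\le P,N\le C$.

\begin{lem}\label{key}
We have
\[
\Gamma:=\Big(\frac{ab}{a+b}1,1\Big)+\Big(\frac1{a+b}W,W\Big)-\re\tau(W)
\ge-\frac{\gamma_1+\gamma_2}2.
\]
\end{lem}
{\it Proof.}
As $A=a1$ and $B=b1$, expanding the inner product shows that
\[
\Gamma=\re\left((a+b)^{-1}(B-W),A-W\right).
\]
We insert (\ref{diff}) and the formula
$(a+b)^{-1}=\frac1{2\pi}\int_{\mathbb R}(a+iy)^{-1}(b-iy)^{-1}dy$.
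Writing $z=iy$, we obtain
\begin{align}\label{int}
\Gamma=\frac1{2\pi}\int_{\mathbb R}\re\tau(F_1F_2)\,dy,
\end{align}
where
\[
F_1:=P^{\frac12}C^{-1}A(A+z)^{-1}N^{\frac12},\qquad
F_2:=N^{\frac12}C^{-1}B(B+\bar z)^{-1}P^{\frac12}.
\]
Define
\begin{gather*}
G_0:=P^{\frac12}C^{-1}N^{\frac12},\qquad
G:=P^{\frac12}(C+z)^{-1}N^{\frac12},\\
D:=G-G_0=-zP^{\frac12}C^{-1}(C+z)^{-1}N^{\frac12},\\
\Psi_1:=N^{\frac12}(A+z)^{-1}N^{\frac12},\qquad
\Psi_2:=P^{\frac12}(B+\bar z)^{-1}P^{\frac12}.
\end{gather*}
Since $C=A+N$, the resolvent identity gives
$(A+z)^{-1}N^{\frac12}=(C+z)^{-1}N^{\frac12}(1+\Psi_1)$. Therefore
\[
F_1=G_0-zP^{\frac12}C^{-1}(A+z)^{-1}N^{\frac12}
=G_0+D(1+\Psi_1)=G+D\Psi_1.
\]
In the same way, $C=B+P$ gives $F_2=G^*+D^*\Psi_2$.
We multiply out and substitute $G=D+G_0$ in the two cross terms:
\begin{align}\label{six}
\tau(F_1F_2)={}&\tau(GG^*)+\tau(D\Psi_1D^*)+\tau(D^*\Psi_2D)
+\tau(D\Psi_1D^*\Psi_2)\nonumber\\
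&+\tau(D\Psi_1G_0^*)+\tau(G_0D^*\Psi_2).
\end{align}

From $(A+iy)^{-1}=(A-iy)(A^2+y^2)^{-1}$ and the analogous formula for $B$,
we can write
\[
\Psi_1=X_1-iyX_2,\qquad \Psi_2=Y_1+iyY_2,\qquad X_1,X_2,Y_1,Y_2\ge0.
\]
Hence the first three terms of (\ref{six}) have nonnegative real part.
So does the fourth, because
\[
\re\tau(D\Psi_1D^*\Psi_2)=\tau(DX_1D^*Y_1)+y^2\,\tau(DX_2D^*Y_2).
\]

The two remaining terms can be integrated exactly. If $u$ is analytic near
the half plane $\re z\ge0$ and $u(z)=c/z+O(|z|^{-2})$ at infinity, then
Cauchy's theorem on a large half disc gives
\[
\lim_{R\to\infty}\frac1{2\pi}\int_{-R}^Ru(iy)\,dy=\frac c2.
\]
As $|z|\to\infty$ we have $D=-G_0+O(|z|^{-1})$, $\Psi_1=N/z+O(|z|^{-2})$
and $\Psi_2=P/\bar z+O(|z|^{-2})$.
So the fifth term of (\ref{six}) is such a function of $z$, with
$c=-\tau(G_0NG_0^*)=-\gamma_2$. The sixth is such a function of $\bar z$,
with $c=-\tau(G_0G_0^*P)=-\gamma_1$.
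The claim now follows from (\ref{int}).
$\square$

\begin{lem}\label{ident}
We have $\re\tau(W)=m+\zeta$ and
\begin{align*}
\Sigma_1&:=\re\tau(W)-(a^{-1}W,W)=\alpha_1+\gamma_1-\zeta,\\
\Sigma_2&:=\re\tau(W)-(b^{-1}W,W)=\alpha_2+\gamma_2-\zeta.
\end{align*}
\end{lem}
{\it Proof.}
The first identity follows from
$W=(C-N)C^{-1}(C-P)=A+B-C+NC^{-1}P$. Next,
\begin{align*}
(a^{-1}W,W)&=\tau\left((1-PC^{-1})(C-N)(1-C^{-1}P)\right)\\
&=\tau(C-2P+PC^{-1}P)-\left(\tau(N)-2\zeta+\gamma_1\right)
=m+2\zeta-\alpha_1-\gamma_1.
\end{align*}
For $(b^{-1}W,W)=\tau(AC^{-1}BC^{-1}A)$, exchange the roles of $P$ and $N$.
$\square$

\begin{lem}\label{ric}
Assume $PN=0$, and let $q:=(a^{1/2}+b^{1/2})^{-2}$. Then
\[
\Theta:=\tfrac12\left((a^{-1}+b^{-1})W,W\right)
-4\,\re\left(q(a+b)W,1\right)+4\left(q\,ab\,1,1\right)\ge0.
\]
\end{lem}
{\it Proof.}
By (\ref{diff}) we have $(A-W)(B-W)=0$, that is, $W^2=(a+b)W-ab\,1$.
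For real $x$, the Cauchy--Schwarz inequality gives
\begin{align*}
\left|\left((a/b)^{ix}(ab)^{-\frac12}W^2,1\right)\right|
&=\left|\tau\left(A^{ix-\frac12}W\cdot WB^{-ix-\frac12}\right)\right|\\
&\le\|A^{-\frac12}W\|_2\|WB^{-\frac12}\|_2
\le\tfrac12\left((a^{-1}+b^{-1})W,W\right).
\end{align*}
We average over $x$, as in the usual proofs of operator mean inequalities
\cite{kos2}. Squaring the formula
$2t^{1/4}/(1+\sqrt t)=\int t^{ix/2}(\cosh\pi x)^{-1}dx$ shows that
$4\sqrt t/(1+\sqrt t)^2=\int t^{ix}d\rho(x)$ for a probability measure
$\rho$ on $\mathbb R$. Thus $4q=\int(a/b)^{ix}(ab)^{-1/2}d\rho(x)$, and
$4\,\re(qW^2,1)\le\frac12((a^{-1}+b^{-1})W,W)$. This is the claim.
$\square$

\bigskip\noindent
{\it Proof of Proposition \ref{main}.}
In each part we bound the left hand side by a concave quadratic expression
in $W$, and then eliminate $W$. If $k>0$ and $\ell$ are real continuous
functions of $(a,b)$, then $\|k^{1/2}W-\ell k^{-1/2}1\|_2^2\ge0$ reads
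\begin{align}\label{sq}
2\,\re(\ell W,1)-(kW,W)\le(\ell^2k^{-1}1,1).
\end{align}
For real $c_1,c_2,\kappa$ we put
\begin{align}\label{R}
R(c_1,c_2,\kappa):={}&\re\tau(W)+c_1\Sigma_1+c_2\Sigma_2+\kappa\Gamma
\nonumber\\
={}&\kappa\Big(\frac{ab}{a+b}1,1\Big)+(1+c_1+c_2-\kappa)\,\re(W,1)
\nonumber\\
&-\Big(\Big(\frac{c_1}a+\frac{c_2}b-\frac\kappa{a+b}\Big)W,W\Big).
\end{align}

(i) Take $C=B+(A-B)_+$. Then $P=(A-B)_+$ and $N=(A-B)_-$, so that $PN=0$,
$\zeta=0$ and $m=\ce(\eta,\pn)$. Lemmas \ref{key} and \ref{ident} give
$\Sigma_j\ge\gamma_j$ and
\begin{align}\label{ER}
\ce(\eta,\pn)\le R(c_1,c_2,\kappa)
\qquad\text{if }0\le\kappa\le2\min(c_1,c_2).
\end{align}
Choose $c_1=s$, $c_2=1-s$, $\kappa=2r$, and apply (\ref{sq}) with
\[
\ell=1-r,\qquad
k=\frac sa+\frac{1-s}b-\frac{2r}{a+b}\ge\frac{2r}{a+b}.
\]
By (\ref{sf}), the resulting bound is $S_{f_s}(\eta,\pn)$.

For $s\le\frac12$, a direct computation gives
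\begin{align}\label{strict}
h_s(t)-f_s(t)=\frac{s^2\,t\,(1-t)^2\,(2-3s+(1-s)t)}
{(1+t)(s+(1-s)t)(s+(1-2s)t+(1-s)t^2)},
\end{align}
which is positive for $t>0$, $t\ne1$. The case $s>\frac12$ follows from
$f_s(t)=tf_{1-s}(1/t)$ and $h_s(t)=th_{1-s}(1/t)$.

(ii) With the same $C$, (\ref{ER}) and Lemma \ref{ric} give
\begin{align*}
\ce(\eta,\pn)&\le R\left(\tfrac7{20},\tfrac7{20},\tfrac7{10}\right)
+\tfrac3{40}\Theta\\
&=\frac7{10}\Big(\frac{ab}{a+b}1,1\Big)+\frac3{10}(q\,ab\,1,1)
+2\,\re(\ell W,1)-(kW,W),
\end{align*}
where
\begin{align*}
2\ell&=1-\frac3{10}q(a+b)=\frac q{10}\left(7a+20\sqrt{ab}+7b\right),\\
k&=\frac5{16}\Big(\frac1a+\frac1b\Big)-\frac7{10(a+b)}
=\frac{25a^2-6ab+25b^2}{80\,ab(a+b)}.
\end{align*}
By (\ref{sq}) we get $\ce\le S_f$, where $f(t)=\frac t{10}\,\omega(\sqrt t)$
and
\[
\omega(y)=\frac7{1+y^2}+\frac3{(1+y)^2}
+\frac{2(1+y^2)(7+20y+7y^2)^2}{(1+y)^4(25-6y^2+25y^4)}.
\]
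All the functions of $(a,b)$ above are symmetric, so $f(t)=tf(1/t)$.
To prove $f(t)\le\frac75\min(1,t)$, it is therefore enough to show
$\omega(y)\le14$ for $y\ge0$. Multiplying $14-\omega(y)$ by the positive
polynomial $(1+y^2)(1+y)^4(25-6y^2+25y^4)$, we find
\begin{align*}
(2-10y+34y^2)&+y^3(138-188y-198y^2-120y^3+1054y^4)\\
&+2018y^8+1400y^9+350y^{10}.
\end{align*}
The first bracket has negative discriminant. The second equals
\[
(47+30y^2)(1-2y)^2+(91-416y^2+934y^4),
\]
and it is positive since $416^2<4\cdot91\cdot934$. This proves (ii).

(iii) We have $0\le M\le A$ and $M\le B$. This time we take $C=A+B-M$, so
that $m=\psi(1)$ and $P+N=C-M\le C$. The positive operators
\[
p:=C^{-\frac12}PC^{-\frac12},\qquad n:=C^{-\frac12}NC^{-\frac12}
\]
satisfy $p+n\le1$. It follows that $pnp\le p^2(1-p)\le p-p^2$, and hence
\[
\gamma_1=\tau(Cpnp)\le\tau(C(p-p^2))=\alpha_1.
\]
Likewise $\gamma_2\le\alpha_2$.
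Moreover $p-n=(p+n)^{1/2}X(p+n)^{1/2}$ for a self-adjoint contraction $X$.
Together with $p+n\le1$ this gives $(p-n)^2\le p+n$, and therefore
\[
\alpha_1+\alpha_2+2\zeta=\tau\left(C\left(p+n-(p-n)^2\right)\right)\ge0.
\]
By Lemmas \ref{key} and \ref{ident},
\begin{align}\label{third}
R\left(\tfrac13,\tfrac13,1\right)\ge
m+\frac{\alpha_1+\alpha_2+2\zeta}6
+\frac{\alpha_1+\alpha_2-\gamma_1-\gamma_2}6,
\end{align}
and we have just shown that both fractions are nonnegative.
Now apply (\ref{sq}) to (\ref{R}) with $\ell=\frac13$ and
$k=(a^2-ab+b^2)/(3ab(a+b))$. We obtain $\psi(1)\le S_g(\eta,\pn)$ for
\[
g(t)=\frac t{1+t}+\frac{t(1+t)}{3(1-t+t^2)}=\frac{t(4-t+4t^2)}{3(1+t^3)}.
\]
Finally $g(t)\le\frac43\min(1,t)$, because
\[
\frac43-g(t)=\frac{(t-2)^2}{3(1+t^3)},\qquad
\frac43t-g(t)=\frac{t^2(1-2t)^2}{3(1+t^3)}.
\]
For the last assertion of (iii), take $\psi=\eta-(\eta-\pn)_+=\pn-(\eta-\pn)_-$.
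$\square$

\bigskip\noindent
{\it Proof of Corollary \ref{psc}.}
We have $\int d\mu=\pn(1)$ and $\int t\,d\mu=\eta(\supp(\pn))$.
So Proposition \ref{main} (i) with $s=\frac12$ is equivalent to
\[
\|\eta-\pn\|\ge\eta(1-\supp(\pn))+\int\left(1+t-2f_{1/2}(t)\right)d\mu(t).
\]
As $f_{1/2}(t)=\frac t{1+t}+\frac{t(1+t)}{2(1+t^2)}$, the integrand is the
one stated.
$\square$

\begin{rem}\label{gap}\rm
Without Lemma \ref{ric}, the choice $c_1=c_2=\kappa/2=1/\sqrt8$ in
(\ref{ER}) gives $\ce\le S_f$ with
\[
f(t)=\sqrt2\,\frac{t+t^2+t^3}{1+t+t^2+t^3}\le\sqrt2\,\min(1,t).
\]
Inequality (\ref{third}) holds for every $C$. For $C=B+(A-B)_+$ it yields
$\ce\le\frac43\ecl$ as soon as $\gamma_1+\gamma_2\le2(\alpha_1+\alpha_2)$.
This condition does not hold for all pairs, and that is where our argument
for the constant $4/3$ stops.
\end{rem}

\section{Proof of Proposition \ref{opt}}
Fix $t>1$ and $0<\varepsilon<1$. On ${\mathbb C}^2$ let
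\[
t_\varepsilon:=\frac{1-\varepsilon}{1-\varepsilon/t},\qquad
A:=\begin{pmatrix}t_\varepsilon&0\\0&t\end{pmatrix},\qquad
v:=\begin{pmatrix}\sqrt{1-\varepsilon}\\ \sqrt\varepsilon\end{pmatrix},
\qquad B:=vv^*.
\]
Since $(A^{-1}v,v)=1$, we have $B\le A$. The corresponding functionals thus
satisfy $\pn\le\eta$ and $\ce(\eta,\pn)=\pn(1)=1$, while
$\mu=(1-\varepsilon)\delta_{t_\varepsilon}+\varepsilon\delta_t$.

(i) For $\varepsilon=\frac12$ we get $\ecl=\frac12(t_{1/2}+1)$, which tends
to $\frac34$ as $t\to\infty$. For part (iii) of Proposition \ref{main},
take $\psi=\pn$.

(ii) The hypothesis gives
$1\le(1-\varepsilon)f(t_\varepsilon)+\varepsilon f(t)$.
As $t_\varepsilon=1-\varepsilon(1-1/t)+O(\varepsilon^2)$, the terms of first
order in $\varepsilon$ give $f(t)\ge1+s(1-1/t)$. This proves the lower
bound. For $s\le\frac12$, (\ref{strict}) shows that $f_s(1)=1$ and
$f_s'(1)=s$, and (\ref{fs}) shows that $f_s(t)\to2s+(1-s)=1+s$.
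$\square$

\begin{rem}\label{pure}\rm
The conjectured bound $\ce\le\frac43\ecl$ also holds when $\cm=B({\cal K})$,
$\pn$ is a vector state with density $B=vv^*$, and $\eta$ is arbitrary,
with density $A$. In this case $\mu$ is the spectral measure of $A$ in $v$.
Put $\lambda:=\Tr(B-A)_+=1-\ce$. Then $B\le A+\lambda$, and hence
$\int(t+\lambda)^{-1}d\mu\le1$. Integrating
$\min(1,t)\ge1-\frac{(1+\lambda)^2}{4(t+\lambda)}$ gives
$\ecl\ge\frac14(1-\lambda)(3+\lambda)\ge\frac34\ce$.
\end{rem}

\appendix
\section{Appendix}
Here we justify the reduction made at the beginning of Section 2. It rests
on two known results.

The first is Kosaki's formula \cite{kos} (see also \cite{fr}).
For $\eta,\pn\in\cm_{*+}$ and $\lambda>0$,
\begin{align}\label{kos}
\int\frac t{t+\lambda}\,d\mu(t)
=\inf_{x\in\cm}\left\{\pn\left((1-x)^*(1-x)\right)
+\lambda^{-1}\eta(xx^*)\right\}.
\end{align}

The second is Haagerup's reduction theorem \cite[Theorem 2.1]{hjx}.
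A $\sigma$-finite von Neumann algebra $\cm$ is contained in a von Neumann
algebra $\hat\cm$ with the following properties. There is a normal
conditional expectation $\Phi:\hat\cm\to\cm$. There is also an increasing
sequence of unital von Neumann subalgebras $\cm_n\subset\hat\cm$, each with
a faithful normal finite trace, whose union is $\sigma$-weakly dense in
$\hat\cm$.

Let $\cal F$ be the space of real functions $f$ on $[0,\infty)$ such that
$f(0)=0$ and $(1+t)f(t)/t$ extends continuously to $[0,\infty]$. We norm it
by the supremum of this extension, so that
$|S_f(\eta,\pn)|\le\|f\|\,\pn(1)$.
The functions $f_s$, $g$ and $\min(1,t)$ belong to $\cal F$.

\begin{lem}\label{red}
Let $f\in{\cal F}$, and consider one of the following two assertions.
\begin{enumerate}
\item[\rm(a)] $\ce(\eta,\pn)\le S_f(\eta,\pn)$.
\item[\rm(b)] $\psi(1)\le S_f(\eta,\pn)$ whenever $0\le\psi\le\eta$ and
$\psi\le\pn$.
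\end{enumerate}
Suppose that it holds whenever the algebra has a faithful normal finite
trace and the functionals have bounded densities with bounded inverses.
Then it holds for all positive normal functionals on all von Neumann
algebras.
\end{lem}
{\it Proof.}
Assume first that $\cm$ has a faithful normal finite trace $\tau$, and let
$A,B,M\in L^1(\cm,\tau)_+$ be the densities of $\eta,\pn,\psi$.
Let $\nu$ be the joint spectral measure, in the vector $1$, of left
multiplication by $A$ and right multiplication by $B$.
Put $\tilde f(x,y):=yf(x/y)$ for $y>0$ and $\tilde f(x,0):=0$.
Then $\tilde f$ is continuous on $[0,\infty)^2$, it satisfies
$|\tilde f(x,y)|\le\|f\|y$, and
\[
S_f(\eta,\pn)=\int\tilde f(x,y)\,d\nu(x,y).
\]
The functions $u_j(x):=jx/(j+x)+1/j$ are operator monotone.
The operators $u_j(A),u_j(B),u_j(M)$ are therefore ordered like $A,B,M$.
They are bounded and invertible, and they converge to $A,B,M$ in $L^1$.
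For these densities $S_f$ equals $\int\tilde f(u_j(x),u_j(y))\,d\nu$, which
tends to $S_f(\eta,\pn)$ by dominated convergence. As $\ce$ and $\psi(1)$
are norm continuous, the assertion holds on $\cm$.

Now let $\cm$ be arbitrary. By the Stone--Weierstrass theorem and partial
fractions, the functions $t/(t+\lambda)$, $\lambda>0$, span a dense subspace
of $\cal F$. Hence $S_f$ is determined by the quantities (\ref{kos}), and it
converges along a sequence of pairs with fixed $\pn(1)$ if they do.

Let $e:=\supp(\eta+\pn)$. Replacing $x$ by $exe$ does not increase the
expression in (\ref{kos}). So we may replace $\cm$ by $e\cm e$, which is
$\sigma$-finite. Take $\hat\cm$, $\Phi$, $\cm_n$ as above, and let
$\eta_n,\pn_n,\psi_n$ be the restrictions to $\cm_n$ of
$\eta\circ\Phi$, $\pn\circ\Phi$, $\psi\circ\Phi$.
By the Schwarz inequality for $\Phi$, the infimum (\ref{kos}) for
$(\eta\circ\Phi,\pn\circ\Phi)$ over $\hat\cm$ equals that for $(\eta,\pn)$
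over $\cm$. By Kaplansky's density theorem, it is also the limit of the
infima over $\cm_n$. Thus $S_f(\eta_n,\pn_n)\to S_f(\eta,\pn)$.

The assertion holds on $\cm_n$ by the first step.
For (a), note that $\|\eta_n-\pn_n\|\le\|\eta-\pn\|$, and so
$\ce(\eta,\pn)\le\ce(\eta_n,\pn_n)$.
For (b), note that $\psi_n(1)=\psi(1)$, $\psi_n\le\eta_n$ and
$\psi_n\le\pn_n$. Letting $n\to\infty$ completes the proof.
$\square$

\end{document}
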